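\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KH}{\mathbf{KH}}
\newcommand{\Bool}{\mathbf{Bool}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\KHaus}{\mathbf{KHaus}}
\newcommand{\Geom}{\mathbf{Geom}}
\newcommand{\Viet}{\mathbf{Viet}}
\newcommand{\tor}{\text{ or }}
\newcommand{\tand}{\text{ and }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Clop}{Clop}
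\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title{A compact Hausdorff dual of Giraud's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Grothendieck topos is determined by its category of compact Hausdorff locales. Geometric morphisms correspond to the functors between these categories that preserve limits, finite coproducts, surjections and Vietoris hyperspaces, and the categories that arise are characterised by three axioms in the style of Giraud.
\end{abstract}

\maketitle

\section{Introduction}

We show that a Grothendieck topos $\E$ carries exactly the same information as its category $\KH(\E)$ of compact Hausdorff locales. The result has three parts. The first two recover toposes and geometric morphisms through equivalences
\[
\E \simeq \Bool(\KH(\E))^{op}, \qquad \Geom(\F,\E)^{op} \simeq \Viet(\KH(\E),\KH(\F)),
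\]
where $\Bool$ denotes Boolean algebra objects and $\Viet$ denotes the functors that preserve small limits, finite coproducts, epimorphisms and hyperspaces. The third says that a category is equivalent to some $\KH(\E)$ if and only if it is a locally small, well-powered pretopos with small limits in which:
\begin{itemize}
\item[(V1)] cofiltered limits of epimorphisms are epimorphisms;
\item[(V2)] every object has a hyperspace;
\item[(V3)] there is a complete Boolean algebra object $B$ such that every object is a quotient of a subobject of a power of $B$.
\end{itemize}
A hyperspace is an abstract version of the Vietoris space of closed subsets. Roughly, it is a power object in which the finite subsets are dense, and $B$ is complete if the members of its hyperspace have joins. Hyperspaces are unique, so the axioms involve no extra structure.

The motivation is open/proper duality (\cite{parallel}, \cite{Taylor}), which exchanges discrete and compact Hausdorff locales. The discrete locales of $\E$ form $\E$ itself. By Giraud's theorem the categories so obtained are the pretoposes with well-behaved colimits in which every object is a subquotient of a copower of one object. Much less has been known on the proper side. Henry and Townsend \cite{HT} computed $\KH(\E)$ for presheaf toposes, and Marra and Reggio \cite{MR} characterised $\KH(\Set)$. Classifying groupoids for compact Hausdorff locales were built in \cite{HT2} and by Manuell and Wrigley \cite{MW}, who call for a theory of ``dual toposes''. Our result gives a proper counterpart of the whole $2$-category of toposes. It also locates an asymmetry. The naive dual of an inverse image functor is a limit preserving pretopos functor, and Ramsey's theorem produces such a functor that comes from no geometric morphism.

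The argument is organised as follows. Section \ref{sec:bool} recovers $\E$ from $\KH(\E)$. Section \ref{sec:hyper} defines hyperspaces and checks the axioms for $\KH(\E)$, and section \ref{sec:mor} deals with geometric morphisms. Most of the work lies in building a topos from the axioms. We would like $B$ to be $2^A$ for an object $A$ of atoms, but the given category need not contain such an object. Section \ref{sec:covers} introduces a quantifier, ``for all sufficiently small $p \in B$'', which stands in for quantification over atoms. In section \ref{sec:topos} we use it to construct a topos, localic over the object classifier, and in section \ref{sec:powers} we show that $B$ becomes $2^A$ there. The main theorem is assembled in section \ref{sec:main}.

\section{Compact Hausdorff Boolean algebras}
\label{sec:bool}

Toposes are Grothendieck toposes and the metatheory is ZFC. A morphism $g \to f$ of $\Geom(\F,\E)$ is a natural transformation $g^* \to f^*$. We use the following standard facts; see \cite{Verm}, \cite{KT}, \cite{JT} and C3.2, D4.6 of \cite{Elephant}, or the summary in sections 2 and 3 of \cite{BKRT}.

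\begin{itemize}
\item[(a)] $\KH(\E)$ is a pretopos with small limits. Its limits and finite coproducts are those of locales, its monomorphisms are the closed inclusions and its epimorphisms are the surjections. A dense map from a compact locale to a Hausdorff locale is a surjection.
\item[(b)] A Boolean algebra $D$ in $\E$ has a \emph{Stone locale} $\Spec D \in \KH(\E)$, whose opens are the ideals of $D$. Maps $X \to \Spec D$ correspond to homomorphisms from $D$ to the algebra $\Clop X$ of complemented opens, and $\Clop \Spec D \cong D$. Limits and closed sublocales of Stone locales are Stone, and every object of $\KH(\E)$ is a quotient of a Stone locale.
\item[(c)] Pullback along a geometric morphism $f: \F \to \E$ is a functor $f^\#: \KH(\E) \to \KH(\F)$ preserving small limits, finite coproducts and epimorphisms, and $f^\# \Spec D \cong \Spec f^*D$.
\end{itemize}

For $A \in \E$ let $2^A$ be the Stone locale of the free Boolean algebra on $A$. Maps $X \to 2^A$ correspond to maps $A \to \Clop X$, so $2^A$ is a Boolean algebra in $\KH(\E)$.

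\begin{lemma}\label{lem:barr}
For any $f: \F \to \E$ we have $f^* \Clop X \cong \Clop f^\# X$, naturally in $X \in \KH(\E)$. If $f$ is a surjection then $f^\#$ is conservative.
\end{lemma}

\begin{proof}
Write $X = S/R$ with $S$, and hence $R \subseteq S \times S$, Stone. Then $\Clop X$ is the equaliser of $\Clop S \rightrightarrows \Clop R$, and likewise for $f^\# X$. This gives the first claim. Subobjects of $X$ embed in those of $S$, which are the ideals of $\Clop S$, and $f^\#$ acts on these as $f^*$. So for a surjection $f$ the left exact functor $f^\#$ is injective on subobjects, hence conservative.
\end{proof}

By Barr's theorem \cite{Barr} there is a surjection $p$ to $\E$ from the topos of sheaves on a complete Boolean algebra. That topos is the category of sets of a Boolean-valued model of ZFC \cite{Bell}, so in it compact Hausdorff locales are spaces and the theorems of classical topology hold. Suppose some maps and subobjects are built by constructions that commute with $p^*$ and $p^\#$. To prove that a map is invertible, monic or epic, that two maps agree, or that one subobject contains another, we may then argue with classical sets and spaces. We call this \emph{checking classically}.

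\begin{proposition}\label{prop:LT}
$A \mapsto 2^A$ is an equivalence $\E^{op} \simeq \Bool(\KH(\E))$.
\end{proposition}

\begin{proof}
Let $B \in \Bool(\KH(\E))$. Each basic Boolean operation $\omega$, of arity $n$, gives two maps $\Clop B \to \Clop (B^n)$, namely $c \mapsto \omega^* c$ and $c \mapsto \omega(\pi_1^*c, \dots, \pi_n^*c)$. Let $\At B \subseteq \Clop B$ be the joint equaliser of these finitely many pairs. Homomorphisms $B \to 2^A$ correspond to maps $A \to \At B$, so we have a contravariant adjunction with units $A \to \At(2^A)$ and $B \to 2^{\At B}$.

By Lemma \ref{lem:barr} we may check classically that the units are invertible. A continuous homomorphism $2^A \to 2$ depends on finitely many coordinates, so it is a projection; this deals with the first. The second then follows from the theorem of Papert Strauss that every compact Hausdorff topological Boolean algebra is isomorphic to a power of $2$ (\cite{Strauss}; see also \cite{BH}).
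\end{proof}

Call a full subcategory $\mathcal{S}$ of a pretopos \emph{covering} if it is closed under finite products and subobjects, and every object is a quotient of an object of $\mathcal{S}$. The Stone locales are an example. We record a standard fact.

\begin{lemma}\label{lem:exreg}
If $\mathcal{S} \subseteq \K$ is covering then $\K$ is the exact completion of the regular category $\mathcal{S}$. In particular $\mathcal{S}$ determines $\K$ up to equivalence, and natural transformations between pretopos functors on $\K$ correspond bijectively to natural transformations between their restrictions to $\mathcal{S}$.
\end{lemma}

\begin{proof}
Finite limits and images in $\mathcal{S}$ are computed in $\K$. Every object of $\K$ is $S/R$ for an equivalence relation in $\mathcal{S}$, and a map $S/R \to S'/R'$ is given by the pullback of its graph to $S \times S'$. This is the usual description of the exact completion (\cite{CV}, A3.3.10 of \cite{Elephant}), whose universal property gives the rest.
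\end{proof}

\section{Hyperspaces}
\label{sec:hyper}

Let $\K$ be a locally small, well-powered pretopos with small limits. We reason in its internal language, which is the dual geometric logic of \cite{MW}. A \emph{predicate} is a subobject, and predicates can be formed using equality, $\exists$, finite disjunctions and set-indexed conjunctions. ``Implies'' means inclusion. There is no negation, and we only split into cases on a disjunction that has been proved.

Under (V1), $\exists$ commutes with cofiltered conjunctions. Applying this to $\exists$ over $1+1$ shows that finite unions distribute over arbitrary intersections. Axiom (V1) also implies that products of epimorphisms are epimorphisms.

\begin{definition}\label{def:hyper}
A \emph{hyperspace} of $X \in \K$ is an object $VX$ with a predicate $x \in C$ on $X \times VX$, such that:
\begin{itemize}
\item[(H1)] For each predicate $\phi$ on $X \times Y$ there is a predicate on $VX \times Y$, written $\forall x \in C\ \phi(x,y)$, through which a map $(C,y): T \to VX \times Y$ factors if and only if $x \in C(t)$ implies $\phi(x,y(t))$ on $X \times T$.
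\item[(H2)] If $\forall x \in C\ (x \in C')$ and $\forall x \in C'\ (x \in C)$ then $C = C'$.
\item[(H3)] For each $n \geq 0$ there is a map $\{-\}: X^n \to VX$ such that $x \in \{x_1, \dots, x_n\}$ if and only if $x = x_i$ for some $i$. For any predicate $\phi$ on $VX \times Y$, if
\[ \forall x_1 \in C \cdots \forall x_n \in C\ \ \phi(\{x_1, \dots, x_n\}, y) \]
holds for every $n \geq 0$, then $\phi(C,y)$.
\end{itemize}
\end{definition}

So (H3) says that whatever holds for all finite subsets of $C$ holds for $C$. The use of bounded universal quantifiers to reason about closed sets is borrowed from positive set theory \cite{FH}.

\begin{lemma}\label{lem:hyper}
1. Two maps $VX \to Y$ that agree on finite subsets are equal.

2. Hyperspaces are unique up to a unique isomorphism respecting $\in$.

3. $\forall x \in C\ (\phi(x) \tor \psi(x))$ implies $(\forall x \in C\ \phi(x)) \tor (\exists x \in C\ \psi(x))$.
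\end{lemma}

\begin{proof}
1. Apply (H3) to their equaliser.

2. Between two hyperspaces, the relation of having the same members is a predicate by (H1). It is single-valued in both directions by (H2), and total in both directions by (H3).

3. Assume the hypothesis. The predicate ``$(\forall x \in C'\ \phi(x)) \tor (\exists x \in C\ \psi(x))$'' holds for all finite subsets $C'$ of $C$, so it holds for $C' = C$.
\end{proof}

\begin{definition}
A Boolean algebra $B$ in $\K$ is \emph{complete} if it has a hyperspace and a map $\bigvee: VB \to B$ with $\bigvee \{b_1, \dots, b_n\} = b_1 \vee \dots \vee b_n$ for all $n \geq 0$. We call $\K$ a \emph{Vietoris pretopos} if it satisfies (V1), (V2) and (V3). A \emph{Vietoris functor} is a functor $T$ preserving small limits, finite coproducts and epimorphisms, such that $(TVX, T{\in})$ is a hyperspace of $TX$ for every $X$. With natural transformations, these form the category $\Viet(\K,\K')$.
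\end{definition}

\begin{proposition}\label{prop:nec}
$\KH(\E)$ is a Vietoris pretopos for every topos $\E$, and $f^\#$ is a Vietoris functor for every geometric morphism $f$.
\end{proposition}

\begin{proof}
Axiom (V1) can be checked classically.

For (V2), first let $S = \Spec D$. Following III.4 of \cite{Stone}, let $VS$ be the Stone locale of the Boolean algebra generated by symbols $\Box d$, for $d \in D$, subject to $\Box$ preserving finite meets. This is functorial in $S$. Let $\in$ be the closed sublocale of $S \times VS$ complementary to the union of the opens $\neg d \times \Box d$, and define $\{-\}: S^n \to VS$ by $\Box d \mapsto \bigwedge_i \pi_i^* d$. For $\phi \subseteq S \times S'$ with $S'$ Stone, let $\forall x \in C\ \phi$ be the image under $V\pi_1 \times Id$ of
\[ \{ (U,y) \in V\phi \times S' \mid V\pi_2(U) = \{y\} \tor V\pi_2(U) = \{\,\} \}. \]
Classically $VS$ is the Vietoris space of closed subsets of $S$, and these maps and predicates have their intended meanings.

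Now let $e: S \to X$ be a surjection with $S$ Stone and kernel $R$. Classically the image of $VR \to VS \times VS$ is the relation $e(C) = e(C')$, so it is an equivalence relation. Let $VX$ be its quotient. The maps $\{-\}$ descend to $X^n \to VX$, and we define $\in$ as the image of the relation $\in$ of $S$. Given $\phi \subseteq X \times Y$, choose a surjection $S' \to Y$ with $S'$ Stone, pull $\phi$ back to $S \times S'$, quantify, and take the image in $VX \times Y$. All of this commutes with every $f^\#$, and classically it again has the intended meaning. So (H1)--(H3) can be checked classically, where (H3) holds because a closed set is a limit of its finite subsets. It also follows that $f^\#$ preserves hyperspaces.

For a Stone locale $S$ and a map $h: S \to 2^A$, the assignment $a \mapsto \neg \Box \neg h^*(a)$ defines a map $\bigvee_h : VS \to 2^A$, which classically sends $C$ to $\bigcup_{x \in C} h(x)$. Taking $h = Id$ shows that $2^A$ is complete.

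For (V3), let $A$ be the coproduct of a set of generators of $\E$. Every $A' \in \E$ is a subquotient of a copower of $A$. The functor $2^{(-)}$ turns coproducts into products and, checking classically, interchanges monomorphisms and epimorphisms. So $2^{A'}$ is a subquotient of a power of $2^A$. Since $\Spec D$ embeds in $2^D$, so is every object of $\KH(\E)$.
\end{proof}

\section{Turning Vietoris functors into geometric morphisms}
\label{sec:mor}

In a Boolean algebra we write meets by juxtaposition. The next lemma expresses pullbacks of $\E$ in terms that a Vietoris functor must respect.

\begin{lemma}\label{lem:pb}
Let $p_i: A_0 \to A_i$ and $g_i: A_i \to A_3$ $(i=1,2)$ be maps of $\E$ with $g_1p_1 = g_2p_2$. Define $h: 2^{A_1} \times 2^{A_2} \to 2^{A_0}$ by $h(u,v) = 2^{p_1}(u)\, 2^{p_2}(v)$. The square is a pullback if and only if:

(i) $h(u,v) = 0$ implies $\exists w\ (u \leq 2^{g_1}(w) \tand v \leq \neg 2^{g_2}(w))$; and

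(ii) $\bigvee_h : V(2^{A_1} \times 2^{A_2}) \to 2^{A_0}$ is an epimorphism.
\end{lemma}

\begin{proof}
We check classically. Let $c: A_0 \to A_1 \times_{A_3} A_2$ be the comparison map. If $c$ is surjective then (i) holds with $w = g_1(u)$, and the converse follows by taking $u$ and $v$ to be singletons. If $c$ is injective then each $s \subseteq A_0$ is the image under $\bigvee_h$ of the closed set $\{(u,v) \mid h(u,v) \subseteq s\}$. Conversely, every set in the image of $\bigvee_h$ is a union of fibres of $c$, so (ii) forces $c$ to be injective.
\end{proof}

\begin{proposition}\label{prop:mor}
The assignment $f \mapsto f^\#$ is an equivalence
\[ \Geom(\F,\E)^{op} \simeq \Viet(\KH(\E),\KH(\F)). \]
\end{proposition}

\begin{proof}
A transformation $\beta: g^* \to f^*$ gives natural maps $\Spec f^*D \to \Spec g^*D$. By Lemma \ref{lem:exreg} these extend to a transformation $f^\# \to g^\#$, whose component at $2^A$ is $2^{\beta_A}$. Conversely, the components at the objects $2^A$ of any transformation $f^\# \to g^\#$ are homomorphisms, so by Proposition \ref{prop:LT} they come from a unique $\beta$. They determine the other components, since every object is a subquotient of some $2^A$. So the functor is full and faithful.

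Let $T$ be a Vietoris functor. By Proposition \ref{prop:LT} there is a functor $t: \E \to \F$ with natural isomorphisms of Boolean algebras $T(2^A) \cong 2^{tA}$. It preserves colimits because $T$ preserves limits, and it preserves $1$ because $T$ preserves $1+1$. The functor $T$ preserves the maps $\{-\}$, so by Lemma \ref{lem:hyper} it takes $\bigvee_h$ to $\bigvee_{Th}$. It therefore preserves both conditions of Lemma \ref{lem:pb}, and $t$ preserves pullbacks. Hence $t = f^*$ for a geometric morphism $f$.

It remains to show $T \cong f^\#$. Let $S = \Spec D$, and let $\eta: S \to 2^D$ correspond to the identity of $D$. Then $T\eta : TS \to 2^{tD}$ corresponds to a map $tD \to \Clop TS$, and we claim that this is a homomorphism. In general $k: X \to 2^D$ corresponds to a homomorphism if and only if, for each Boolean operation $\omega: D^n \to D$,
\[ 2^{\omega} \circ k = \omega(2^{\pi_1} \circ k, \dots, 2^{\pi_n} \circ k) : X \to 2^{D^n}. \]
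These equations hold for $\eta$. As $t$ preserves finite products, $T$ carries them to the equations for $T\eta$.

We thus have maps $\theta_S : TS \to \Spec tD \cong f^\# S$, natural in the Stone locale $S$. If $D$ is free on $A$, then $tD$ is free on $tA$ and $\eta$ is a section of $2^D \to 2^A$. So $\theta_{2^A}$ is the given isomorphism $T(2^A) \cong 2^{tA}$. Every Boolean algebra is a coequaliser of free ones, so every Stone locale is an equaliser of maps $2^A \rightrightarrows 2^{A'}$. Hence $\theta$ is invertible, and it extends to $T \cong f^\#$ by Lemma \ref{lem:exreg}.
\end{proof}

\begin{example}\label{ex:ramsey}
Preservation of hyperspaces cannot be omitted. Let $\mathcal{C}^{op}$ be the category of finite ordinals and order embeddings, and let $\KHaus$ be the category of compact Hausdorff spaces. By \cite{HT} we have $\KH(\hat{\mathcal{C}}) \simeq [\mathcal{C}, \KHaus]$. The functor $\lim: [\mathcal{C}, \KHaus] \to \KHaus$ preserves limits, and it preserves finite coproducts as $\mathcal{C}$ is connected. We show that it preserves surjections. Passing to fibres, it is enough that $\lim X$ be non-empty when every $X(n)$ is.

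Fix $m$ and, for $n \leq m$, closed neighbourhoods $U_n$ of the diagonal of $X(n)$. Cover each $X(n)$ by finitely many sets whose squares lie in $U_n$. Choose $x \in X(M)$, and colour each embedding $g: n \to M$ by one of these sets containing $X(g)x$. If $M$ is large, Ramsey's theorem gives $h: m \to M$ such that, for each $n \leq m$, the embeddings $n \to M$ that factor through $h$ have one colour. The points $x_n = X(h|_n)x$ then satisfy $(X(g)x_{n'}, x_n) \in U_n$ for all $g: n \to n'$ with $n' \leq m$. By compactness of $\prod_n X(n)$, the limit is non-empty.

On Boolean algebras $\lim$ induces $\mathrm{colim}: \hat{\mathcal{C}} \to \Set$. This is not left exact: for $A(n) = n$ the colimit of $A$ has one element, and that of $A \times A$ has three. So $\lim$ is not of the form $f^\#$. The colouring argument is the one familiar from extreme amenability \cite{KPT}. For diagrams of finite sets, Hadek \cite{Hadek} shows that such non-emptiness characterises the confluent Ramsey categories among locally finite ones.
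\end{example}

\section{Covers of a complete Boolean algebra}
\label{sec:covers}

From now until the end of section \ref{sec:powers}, $\K$ is a Vietoris pretopos and $B$ is as in (V3).

A \emph{cover} is a $P \in VB$ with $\bigvee P = 1$; for instance $\{1\}$ is a cover. Let $I$ be a finite set and let $\phi(p)$ be a predicate, possibly with further parameters, which is \emph{decreasing} in $p \in B^I$. This means that $\phi(p)$ and $p' \leq p$ imply $\phi(p')$. We write
\[ \nabla p\ \phi(p) \qquad \text{for} \qquad \exists P\ \big( \textstyle\bigvee P = 1 \tand \forall p \in P^I\ \phi(p) \big), \]
where $\forall p \in P^I$ is an iterated bounded quantifier, and we call such a $P$ a \emph{witness}. This is to be read as ``$\phi(p)$ for all sufficiently small $p$''. The symbol $\nabla$ is only ever applied to decreasing predicates.

\begin{lemma}\label{lem:nabla}
1. Any set of assertions $\nabla p\ \phi_k(p)$, in possibly different numbers of variables, has a common witness if each of them holds. So $\nabla$ commutes with arbitrary conjunctions.

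2. $\forall x \in C\ \nabla p\ \phi$ implies $\nabla p\ \forall x \in C\ \phi$. So $\nabla p\, \nabla q\ \phi$ is equivalent to $\nabla (p,q)\ \phi$.

3. If $\psi$ does not involve $p$, then $\nabla p\, (\phi \tor \psi)$ implies $(\nabla p\ \phi) \tor \psi$.

4. For $u \in B$ we have $\nabla p\, (p \leq u \tor p \leq \neg u)$, and $\nabla p\, (up = 0)$ implies $u = 0$.

5. Let $\phi(w)$ be decreasing in $w \in B$. Suppose that for every $n \geq 0$
\[ \nabla (q_1, \dots, q_n)\ \big( \phi(q_1 \vee \dots \vee q_n) \tor \text{some } q_i = 0 \big). \]
Then $\phi(1)$.
\end{lemma}

\begin{proof}
1. Given covers $P$ and $Q$, consider the predicate of $P', Q' \in VB$
\[ \exists R\ \big( \textstyle\bigvee R = (\bigvee P')(\bigvee Q') \tand \forall r \in R\ \exists p \in P\ \exists q \in Q\ \ r \leq pq \big). \]
It holds for finite subsets $P'$ of $P$ and $Q'$ of $Q$, taking $R$ to be the set of pairwise meets. By two uses of (H3) it holds for $P$ and $Q$, so these have a common refinement. Hence finitely many of the assertions have a common witness. The general case follows since $\exists P$ commutes with cofiltered conjunctions.

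2. By part 1 we have $\nabla p\ \forall x \in C'\ \phi$ for every finite subset $C'$ of $C$; apply (H3). Consequently $\nabla p\, \nabla q\ \phi$ gives covers $P, Q$ with $\phi(p,q)$ for all tuples $p$ from $P$ and $q$ from $Q$, and we take a common refinement. The converse is clear.

3. This follows from Lemma \ref{lem:hyper}(3).

4. The first claim is witnessed by $\{u, \neg u\}$. For the second, apply (H3) to the predicate $u \bigvee C = 0$ and a witness.

5. Take a common witness $Q$. By induction on $n$ we have $\phi(q_1 \vee \dots \vee q_n)$ for all $q \in Q^n$, because a term $q_i = 0$ can be dropped. Then (H3) gives $\phi(\bigvee Q)$.
\end{proof}

\section{The topos of a Vietoris pretopos}
\label{sec:topos}

If $B = 2^A$, an open $U$ of $X \times A^I$ can be described by the closed set of pairs $(x,v) \in X \times B^I$ such that $U$ misses $\{x\} \times \prod_i v_i$. (This is the device by which a relation is encoded as a proximity or contact relation.) We now turn the description into a definition.

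\begin{construction}\label{con:frames}
For $X \in \K$ and a finite set $I$, let $0_I \subseteq X \times B^I$ be the predicate ``some $v_i = 0$''. Let $\mathcal{D}_X(I)$ be the set of predicates $N(x,v)$ on $X \times B^I$ that are decreasing in $v$ and contain $0_I$. It is a frame under reverse inclusion. We often suppress $x$. Define
\[ (jN)(v) \iff \nabla p\ N(vp), \]
where $vp$ is the coordinatewise meet. By parts 1 and 2 of Lemma \ref{lem:nabla}, $j$ is a closure operator on $\mathcal{D}_X(I)$ that preserves all intersections. So the set $L_X(I)$ of its fixed points, ordered by
\[ N \sqsubseteq M \iff N \supseteq M, \]
is a quotient frame of $\mathcal{D}_X(I)$. Joins $\bigsqcup$ are intersections, $N \sqcap M = j(N \cup M)$, and $\bot$ is all of $X \times B^I$. Using parts 2--4 of the Lemma on one variable at a time gives $j0_I = 0_I$, so $\top = 0_I$.

Each $N \in L_X(I)$ is closed under finite joins in each variable separately. Indeed if $N$ holds with $v_i = a$ and with $v_i = b$, then $\{a, \neg a\}$ witnesses that $jN$ holds with $v_i = a \vee b$.
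\end{construction}

\begin{construction}
For a map $\alpha: I \to J$ of finite sets define $\sigma_\alpha : \mathcal{D}_X(I) \to \mathcal{D}_X(J)$ by
\[ (\sigma_\alpha M)(w) \iff M(w \circ \alpha) \tor 0_J(w). \]
This is a frame homomorphism, functorial in $\alpha$. We have $\sigma_\alpha j M \subseteq j \sigma_\alpha M$, using the same witness. So $\alpha^* = j\sigma_\alpha$ is a frame homomorphism $L_X(I) \to L_X(J)$ with $\alpha^* j = j \sigma_\alpha$, and it too is functorial in $\alpha$.

For $v \in B^I$ define $\alpha_\# v \in B^J$ by $(\alpha_\# v)_k = \bigwedge_{\alpha(i) = k} v_i$, and for $N \in L_X(J)$ put
\[ (\Sigma_\alpha N)(v) \iff N(\alpha_\# v). \]
From $w \leq \alpha_\#(w \circ \alpha)$ and $(\alpha_\# v) \circ \alpha \leq v$ we get, for $M \in \mathcal{D}_X(I)$,
\[ \sigma_\alpha M \subseteq N \iff M \subseteq \Sigma_\alpha N. \]
Since $\sigma_\alpha j \Sigma_\alpha N \subseteq j \sigma_\alpha \Sigma_\alpha N \subseteq N$, it follows that $\Sigma_\alpha N \in L_X(I)$, and that $\Sigma_\alpha$ is left adjoint to $\alpha^*$ for the order $\sqsubseteq$.
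\end{construction}

Recall the description by Joyal and Tierney of frames in presheaves on a category with finite limits (\cite{JT}, C1.6.9 of \cite{Elephant}). They are the presheaves of frames whose transition maps have left adjoints satisfying the Frobenius law, and the Beck--Chevalley condition for pullback squares. Homomorphisms are the natural transformations that commute with the left adjoints. We apply this to $\Fin^{op}$, where $\Fin$ is the category of finite sets.

\begin{proposition}\label{prop:frame}
$L_X$ is a frame in the topos $[\Fin, \Set]$.
\end{proposition}

\begin{proof}
Both conditions are stable under composition. So we may assume that $\alpha$ is an inclusion $I \to I+1$, or that it identifies two elements. In each condition one inequality is automatic, and we prove the other.

\emph{Inclusions.} Here $(\Sigma_\alpha N)(v)$ is $N(v,1)$. Note that $\nabla q\ N(v,q)$ implies $N(v,1)$, since $N = jN$. Now $\Sigma_\alpha(N \sqcap \alpha^* M)$ at $v$ says
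\[ \nabla p\, \nabla q\ \big( N(vp,q) \tor M(vp) \big). \]
By Lemma \ref{lem:nabla}(3) this implies $\nabla p\, (N(vp,1) \tor M(vp))$, which is $\Sigma_\alpha N \sqcap M$ at $v$. This proves the Frobenius law. Next let $\beta: I \to I'$, and let $\alpha': I' \to I'+1$ be the inclusion. Then $\Sigma_{\alpha'}(\beta+1)^*N$ at $v$ says
\[ \nabla p\, \nabla q\ \big( N((vp) \circ \beta, q) \tor 0_{I'}(vp) \big), \]
and in the same way this implies $\beta^* \Sigma_\alpha N$ at $v$. This is the Beck--Chevalley condition.

\emph{Identifications.} Let $J = I \setminus \{l\}$, and let $\alpha$ send $l$ to $k$ and fix the other elements. Suppose $\Sigma_\alpha(N \sqcap \alpha^*M)$ holds at $v$, and put $w = \alpha_\# v$, so that $w_k = v_kv_l$. There is a cover $P$ such that
\[ \forall r \in P^J\ \big( N(wr) \tor M((wr) \circ \alpha) \big). \]
By parts 1, 2 and 4 of Lemma \ref{lem:nabla} there is a cover $Q$ each of whose members lies below some member of $P$, is below or disjoint from $w_k$, and is below or disjoint from each member of $P$. We show that $Q$ witnesses $\Sigma_\alpha N \sqcap M$ at $v$.

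Let $p \in Q^I$. For each $r \in P$ either $p_k \vee p_l \leq r$ or $p_kp_lr = 0$, and the same holds with $w_k$ in place of $r$. By Lemmas \ref{lem:hyper}(3) and \ref{lem:nabla}(4), either $w_kp_kp_l = 0$, or $p_k \vee p_l \leq w_kr_k$ for some $r_k \in P$. In the first case $\alpha_\#(vp)$ has a zero coordinate, so $(\Sigma_\alpha N)(vp)$. In the second, choose $r_i \in P$ above $p_i$ for the remaining $i \in J$. Then $\alpha_\#(vp) \leq wr$ and $vp \leq (wr) \circ \alpha$, so $(\Sigma_\alpha N)(vp)$ or $M(vp)$. This proves the Frobenius law.

In particular $\Sigma_\alpha \alpha^* M = M \sqcap e_{kl}$, where
\[ e_{kl} = \Sigma_\alpha \top = \{ v \mid v_kv_l = 0 \} \cup 0_I . \]
Let $\beta: I \to I'$ and let $\beta'\alpha = \alpha'\beta$ be the pushout square, so that $\alpha'$ identifies $\beta k$ with $\beta l$. (It is a bijection if these are equal.) The formula for $e_{kl}$ shows that $\beta^* e_{kl} = \Sigma_{\alpha'} \top$. Hence
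\[ \beta^* \Sigma_\alpha \alpha^* M = \beta^* M \sqcap \Sigma_{\alpha'} \top = \Sigma_{\alpha'} \alpha'^* \beta^* M = \Sigma_{\alpha'} \beta'^* \alpha^* M . \]
As $\alpha$ has a section, $\alpha^*$ is surjective, and the Beck--Chevalley condition follows.
\end{proof}

\begin{construction}\label{con:topos}
Pullback of predicates along $h: X \to Y$ commutes with $j$, $\sigma_\alpha$ and $\Sigma_\alpha$. So it is a homomorphism of internal frames $h^*: L_Y \to L_X$.

Let $\E$ be the topos of sheaves on the frame $L_1$ of $[\Fin, \Set]$, and let $A \in \E$ be the inverse image of the generic object $\Fin(1,-)$. Since $\E$ is localic over $[\Fin,\Set]$, it is generated by the subobjects of the finite powers $A^I$. Locales in $\E$ are the same as locales in $[\Fin,\Set]$ over that of $L_1$ (C1.6.3 of \cite{Elephant}). So $X \mapsto L_X$ defines a functor $\Phi$ from $\K$ to locales in $\E$, with
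\[ L_X(I) = \{ \text{opens of } \Phi X \times A^I \}, \qquad L_1(I) = \Sub_\E(A^I). \]
Under these identifications $\alpha^*$ is substitution of variables, $\Sigma_\alpha$ is the join over the fibres of $A^J \to A^I$, and $e_{kl}$ is the relation $a_k = a_l$. We write $\Sigma_J$ for $\Sigma_\alpha$ when $\alpha$ is the inclusion $I \to I+J$, and $\pi$ for the map $X \to 1$.
\end{construction}

\begin{lemma}\label{lem:sub}
$\Phi$ takes epimorphisms to surjections and monomorphisms to closed inclusions. It induces a bijection, compatible with pullback, from subobjects of $X$ to closed sublocales of $\Phi X$.
\end{lemma}

\begin{proof}
Pullback of predicates along an epimorphism is injective, which gives the first claim. The opens of $\Phi X$ form $L_X(\emptyset) = \Sub(X)^{op}$. So it suffices to show, for a subobject $m: Z \to X$, that $\Phi m$ is the closed complement of the corresponding open. At stage $I$ that open is $U = j((Z \times B^I) \cup 0_I)$.

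The map $m^*$ is surjective, since $N \in L_Z(I)$ is the image of $j(N \cup 0_I)$. We have $m^*U = \bot$. Finally $N \sqcup U = j(m^*N \cup 0_I)$ depends only on $m^*N$. So $m^*N = m^*M$ if and only if $N \sqcup U = M \sqcup U$.
\end{proof}

\section{The powers of $B$}
\label{sec:powers}

Our aim in this section is to identify $\Phi(B^\Lambda)$ with $(2^A)^\Lambda$. Both steps rest on Lemma \ref{lem:nabla}(5).

\begin{lemma}\label{lem:compact}
$\Phi X$ is a compact locale in $\E$, for every $X \in \K$.
\end{lemma}

\begin{proof}
The map $\pi^*: L_1(I) \to L_X(I)$ has a right adjoint $\pi_*$, given for $N \in \mathcal{D}_X(I)$ by
\[ \pi_*(jN) = j\big( (\exists x\, N) \cup 0_I \big). \]
In $\E$, $\pi_* W$ is the truth value of $W = \top$. We establish three properties.

(i) $\pi_*$ preserves directed joins. This is because $\exists x$ commutes with cofiltered intersections.

(ii) $\pi_*(\pi^*R \sqcup W) = R \sqcup \pi_* W$. This is because $R$ does not involve $x$.

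(iii) For $U \in L_X(I)$ and $W \in L_X(I+1)$,
\[ \pi_*(U \sqcup \Sigma_1 W) \ \sqsubseteq\ \bigsqcup_{n \geq 0} \Sigma_n\, \pi_*\big(U \sqcup W(a_1) \sqcup \dots \sqcup W(a_n)\big). \]
Here $a_1, \dots, a_n$ are $n$ new variables, each substituted for the last variable of $W$. To prove this, let $\phi(v,w)$ be the predicate
\[ \exists x\, \big(U(x,v) \tand W(x,v,w)\big) \tor 0_I(v). \]
The left side at $v$ says $\nabla p\ \phi(vp,1)$. As $W$ is closed under finite joins in its last variable, the $n$th term on the right at $v$ implies
\[ \nabla p\, \nabla (q_1, \dots, q_n)\ \big( \phi(vp, q_1 \vee \dots \vee q_n) \tor \text{some } q_i = 0 \big). \]
By parts 1 and 5 of Lemma \ref{lem:nabla}, these together imply $\nabla p\ \phi(vp,1)$.

Now let $\mathcal{U}$ be an internal ideal of opens of $\Phi X$ with join $\top$, given at a stage $R \subseteq A^I$. Cover the object $\mathcal{U}$ by subobjects of powers of $A$. Replacing these by the graphs of their maps to $A^I$, we may take them to be $R_k \subseteq A^{I+J_k}$, mapping to $A^I$ by projection. Each map $R_k \to \mathcal{U}$ gives an open $W_k \in L_X(I+J_k)$ with $W_k \sqsubseteq \pi^*R_k$, and
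\[ R \sqsubseteq \pi_*\Big( \bigsqcup_k \Sigma_{J_k} W_k \Big). \]

We argue in the internal logic of $\E$. By (i), finitely many indices $k$ suffice to give $\top$. By (iii) we can replace a join over $m+1$ variables by finitely many joins over $m$ variables, and we repeat this until none are left. So there exist finitely many indices $k_s$ and tuples $b_s \in A^{J_{k_s}}$ with $\bigsqcup_s W_{k_s}(b_s) = \top$. By (ii), for each term in turn, either $R_{k_s}(b_s)$ holds or the term can be discarded. The terms that remain lie in $\mathcal{U}$. Therefore $\top \in \mathcal{U}$.
\end{proof}

\begin{construction}
For $b: X \to B$ let $[b]$ be the predicate $b(x)v = 0$ on $X \times B$. It lies in $L_X(1)$ by Lemma \ref{lem:nabla}(4), and we think of it as the open ``$a \in b$''. For $N \in L_X(I)$ and $i \in I$ we have
\begin{equation}\label{eq:meet}
\big(N \sqcap [b](a_i)\big)(v) \iff N(v \text{ with } v_i \text{ replaced by } bv_i).
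\end{equation}
Indeed the right side is fixed by $j$ and contains both $N$ and the predicate $bv_i = 0$. It is contained in the left side because $v_i = bv_i \vee (\neg b)v_i$.

In particular $[\neg b] \sqcap [b] = \bot$, and clearly $[\neg b] \sqcup [b] = \top$. So $[b]$ is a complemented open of $\Phi X \times A$, and it defines a map $\Phi X \to 2^A$, naturally in $X$. Applying this to the projections of a power $B^\Lambda$ gives
\[ \chi: \Phi(B^\Lambda) \to (2^A)^\Lambda . \]
\end{construction}

\begin{proposition}\label{prop:chi}
$\chi$ is an isomorphism, for every set $\Lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compact} and fact (a), it suffices to show that $\chi$ is a dense inclusion.

A \emph{pattern} $\epsilon$ is a finite set $J$ together with an index $\lambda_k \in \Lambda$ and a sign for each $k \in J$. For $u \in B^\Lambda$ let $u^\epsilon \in B^J$ have $k$th coordinate $u_{\lambda_k}$ or $\neg u_{\lambda_k}$, according to the sign. Say that $k$ and $l$ \emph{clash} if they have the same index and opposite signs. In $\E$, the locale $(2^A)^\Lambda$ has a basis of opens ``$a_k \in u^\epsilon_k$ for all $k$'', indexed by patterns $\epsilon$ and tuples $a \in A^J$. Let $c_\epsilon \in L_{B^\Lambda}(J)$ be the inverse image of this family of opens. By \eqref{eq:meet}, for $R \in L_1(I+J)$,
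\begin{equation}\label{eq:basic}
(\pi^*R \sqcap c_\epsilon)(u,v,w) \iff R(v, wu^\epsilon).
\end{equation}

\emph{Density.} Suppose $R \in L_1(J)$ satisfies $\pi^*R \sqcap c_\epsilon = \bot$, so that $R(wu^\epsilon)$ for all $u$ and $w$. If $w_kw_l = 0$ for all clashing pairs, let $u_\lambda$ be the join of the $w_k$ with index $\lambda$ and positive sign. Then $w \leq u^\epsilon$, so $R(w)$. This shows that $R \sqsubseteq \bigsqcup e_{kl}$, the join being over clashing pairs. In other words, if a basic open has empty inverse image then $a_k = a_l$ for some clashing pair, and so the basic open is itself empty.

\emph{Inclusion.} An open over a subobject of $A^I$ extends to $A^I$, so it is enough to show that each $N \in L_{B^\Lambda}(I)$ is in the image of $\chi^*$. For each pattern put $R_\epsilon = jM_\epsilon \in L_1(I+J)$, where
\[ M_\epsilon(v,w) \iff \exists z\, \big(N(z,v) \tand w \leq z^\epsilon\big) \tor 0_{I+J}(v,w). \]
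We claim that $N = \bigsqcup_\epsilon \Sigma_J(\pi^*R_\epsilon \sqcap c_\epsilon)$, which is in the image. By \eqref{eq:basic}, the claim is that $N(u,v)$ holds if and only if $R_\epsilon(v,u^\epsilon)$ holds for all $\epsilon$. For the forward direction take $z = u$.

Conversely, suppose $R_\epsilon(v,u^\epsilon)$ for all $\epsilon$. By parts 1 and 2 of Lemma \ref{lem:nabla}, all sufficiently small $p$ satisfy
\begin{equation}\label{eq:hyp}
\nabla q\ M_\epsilon(vp, u^\epsilon q) \quad \text{for every } \epsilon .
\end{equation}
As $N = jN$, it is enough to deduce $N(u,vp)$ from \eqref{eq:hyp}. Fix a finite set $\Lambda_0 \subseteq \Lambda$ and, for $w \in B$, put
\[ \phi(w) \iff \exists z\ \big( N(z,vp) \tand z_\lambda w = u_\lambda w \text{ for all } \lambda \in \Lambda_0 \big). \]
Let $Q$ be a common witness for \eqref{eq:hyp} whose members are below or disjoint from each $u_\lambda$ with $\lambda \in \Lambda_0$. Given $q_1, \dots, q_n \in Q$, let $J = \Lambda_0 \times \{1, \dots, n\}$, where $(\lambda,i)$ has index $\lambda$. For one of the finitely many choices of signs we have $q_i \leq u^\epsilon_{(\lambda,i)}$ for all $(\lambda,i)$. Then $M_\epsilon(vp,w)$ holds for the tuple $w_{(\lambda,i)} = q_i$.

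The first disjunct of $M_\epsilon$ gives $\phi(q_1 \vee \dots \vee q_n)$. If $vp$ has a zero coordinate we get the same conclusion with $z = u$. The remaining possibility is that some $q_i = 0$. So Lemma \ref{lem:nabla}(5) gives $\phi(1)$: there is $z$ with $N(z,vp)$ that agrees with $u$ on $\Lambda_0$. This holds for every $\Lambda_0$, and $\exists z$ commutes with cofiltered conjunctions. Hence $N(u,vp)$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

\begin{theorem}\label{thm:main}
1. For every Grothendieck topos $\E$, the functor $A \mapsto 2^A$ is an equivalence $\E \simeq \Bool(\KH(\E))^{op}$.

2. For Grothendieck toposes $\E$ and $\F$, pullback of locales is an equivalence
\[ \Geom(\F,\E)^{op} \simeq \Viet(\KH(\E),\KH(\F)). \]

3. A category is equivalent to $\KH(\E)$ for some Grothendieck topos $\E$ if and only if it is a Vietoris pretopos.

Thus $\KH$ is a biequivalence, reversing $1$-cells and $2$-cells, from Grothendieck toposes to Vietoris pretoposes. Its inverse is $\K \mapsto \Bool(\K)^{op}$.
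\end{theorem}

\begin{proof}
Parts 1 and 2 are Propositions \ref{prop:LT} and \ref{prop:mor}, and half of part 3 is Proposition \ref{prop:nec}. Let $\K$ be a Vietoris pretopos, with $\E$, $A$ and $\Phi$ as in Construction \ref{con:topos}. Let $\mathcal{S} \subseteq \K$ be the full subcategory of subobjects of powers of $B$, and $\mathcal{S}' \subseteq \KH(\E)$ that of subobjects of powers of $2^A$.

By Lemma \ref{lem:sub} and Proposition \ref{prop:chi}, $\Phi$ restricts to an essentially surjective functor $\mathcal{S} \to \mathcal{S}'$ that is bijective on subobjects. It preserves finite products of powers of $B$ and pullbacks of monomorphisms, hence all finite limits. Such a functor is conservative and faithful. It is also full. For the graph of a map $\Phi S \to \Phi S'$ is $\Phi G$ for some $G \subseteq S \times S'$, and $G \to S$ is invertible because its image under $\Phi$ is. So $\mathcal{S} \simeq \mathcal{S}'$.

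The subcategory $\mathcal{S}$ is covering by (V3). By Lemma \ref{lem:exreg} it remains to show that $\mathcal{S}'$ is covering. Every $D \in \E$ is a subquotient of a coproduct of finite powers of $A$, so $2^D$ is a subquotient of a product of locales $2^{A^n}$. Hence so is every object of $\KH(\E)$. Now $\mathcal{S}'$ is closed under products and subobjects, and epimorphisms are stable under products and pullbacks. So it suffices to show that each $2^{A^n}$ is a quotient of an object of $\mathcal{S}'$.

Let $X = V(B^n)$, and define $N, N' \in \mathcal{D}_X(n)$ by
\begin{align*}
N(C,v) &\iff \forall u \in C\ (\text{some } u_iv_i = 0), \\
N'(C,v) &\iff (\exists u \in C\ \ v \leq u) \tor 0_n(v).
\end{align*}
Then $N \cap N' = 0_n$, so $jN \sqcup jN' = \top$. By parts 1, 2 and 4 of Lemma \ref{lem:nabla},
\[ \nabla p\ \forall u \in C\ (\text{some } u_ip_i = 0 \tor p \leq u). \]
By Lemma \ref{lem:hyper}(3) this gives $\nabla p\, (N(C,p) \tor N'(C,p))$, so $jN \sqcap jN' = \bot$. Thus $jN$ is a complemented open of $\Phi X \times A^n$, and it defines a map $g: \Phi X \to 2^{A^n}$.

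The pullback of $jN$ along $\{-\}: (B^n)^m \to X$ is $\bigsqcup_{l \leq m} \big( [u^l_1](a_1) \sqcap \dots \sqcap [u^l_n](a_n) \big)$. So $g \circ \Phi\{-\}$ is the map $((2^A)^n)^m \to 2^{A^n}$ that forms a union of $m$ boxes. By (V3) there is an epimorphism $e: S \to X$ with $S \in \mathcal{S}$. Let $Y \subseteq 2^{A^n}$ be the image in $\KH(\E)$ of $g \circ \Phi e$. As $\Phi e$ is a surjection, $g$ factors through $Y$, and hence so does each of the box maps. Classically, finite unions of boxes are dense in $2^{A^n}$. So $Y = 2^{A^n}$, which is therefore a quotient of $\Phi S \in \mathcal{S}'$.
\end{proof}

\begin{remark}
The theorem of Henry and Townsend \cite{HT}, which we used only in Example \ref{ex:ramsey}, is a special case. For a small category $\mathcal{C}$, the pretopos $[\mathcal{C}, \KHaus]$ satisfies (V1) and (V2) pointwise. Its Boolean algebras are the functors $2^{A(-)}$ with $A \in \hat{\mathcal{C}}$. Any $X$ is a quotient of the functor sending $c$ to the space of ultrafilters on the set $X(c)$, and this embeds in $2^{D(-)}$, where $D(c)$ is the power set of $X(c)$. So (V3) holds, with $A$ the coproduct of the representables. Theorem \ref{thm:main} now gives $[\mathcal{C}, \KHaus] \simeq \KH(\hat{\mathcal{C}})$.
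\end{remark}

\begin{remark}
Marra and Reggio \cite{MR} characterise $\KHaus$ as the non-trivial, well-pointed, filtral pretopos with all copowers of $1$. Borlido, Karazeris, Reggio and Tsamis \cite{BKRT} constructively embed suitable filtral pretoposes in compact Hausdorff locales. In both works the base is fixed, and the locale attached to $X$ has frame $\Sub(X)^{op}$. In our setting that frame is only $L_X(\emptyset)$, and for $X = 1$ it records just the localic reflection of $\E$. The frames $L_X(I)$ supply the rest. Our metatheory is classical, so we do not claim the constructive characterisation asked for in \cite{BKRT}. Part 1 of the theorem is the extension to toposes of \cite{Strauss}; Boolean algebras in Stone spaces are treated in an effective setting by de Brecht \cite{dB}.
\end{remark}

\begin{remark}
Axiom (V3) does not follow from the others. Continuous actions of the circle group on compact Hausdorff spaces form a pretopos satisfying (V1) and (V2). The circle is connected, so it acts trivially on every Boolean algebra in this category, and (V3) fails. It would be interesting to know whether (V1), (V2) and a size condition characterise the categories of proper separated bundles over localic categories, which are the setting of \cite{MW}.
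\end{remark}

\end{document}
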